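\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\half}{\tfrac{1}{2}}

\begin{document}

\title{Signatures and unitarity for quantized Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which irreducible modules in category $\OO$ are unitary for the quantized Coulomb branch of any representation of a reductive group with simply connected derived subgroup, at all real masses. More generally, we compute the signature of the invariant Hermitian form on every weight space of every irreducible Gelfand-Tsetlin module with real weights. It is an explicit fourth root of unity times the value at $\sqrt{-1}$ of a polynomial of Kazhdan-Lusztig type. The module is unitary exactly if it is diagonalizable and this root of unity is the same for all of its weights. For finite $W$-algebras of type A and simply laced truncated shifted Yangians the criterion involves only the set of weights.
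\end{abstract}

\maketitle

\section{Introduction}

\subsection{} This paper has two aims: to compute the signature characters of the irreducible representations in category $\OO$ for a quantized Coulomb branch, and to decide which of these representations are unitary. There are three steps. A theorem of Nakajima and Webster identifies a completion of the Coulomb branch algebra with a convolution algebra built from finite dimensional varieties, and in Lemma \ref{comparison} we find out what becomes of the Hermitian adjoint under this identification. Next, in Lemma \ref{HR}, we show that the irreducible modules for the convolution algebra satisfy Hodge-Riemann relations, with signs that can be compared between different weight spaces. Finally, in Section \ref{proofs} we multiply the two signs.

Braverman, Finkelberg and Nakajima \cite{BFN1} attach an algebra $A$ to a reductive group $G$, a representation $N$ of $G$, and a collection of parameters called masses. Among the algebras so obtained are the hypertoric enveloping algebras, the spherical trigonometric Cherednik algebras, the spherical rational Cherednik algebras of type $G(r,1,n)$ (\cite{KoNa}, \cite{BEF}), the truncated shifted Yangians \cite{BFN2}, and the central quotients of $U(\mathfrak{gl}_n)$ and of the finite $W$-algebras of type A (\cite{BrKl}, \cite{WWY}). The algebra $A$ contains a polynomial subalgebra $S$, the \emph{Gelfand-Tsetlin subalgebra}, and it has a finite family of conjugate linear anti-involutions for which $S$ is generated by self-adjoint elements. For $U(\mathfrak{gl}_n)$ these correspond to the real forms $\mathfrak{u}(p,q)$.

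The problem of deciding which irreducible objects of category $\OO$ are unitary has been treated one family at a time. For Lie algebras it was solved by Enright-Howe-Wallach \cite{EHW} and Jakobsen \cite{Jak}, and signature characters were studied by Yee \cite{Yee}. For rational Cherednik algebras it was posed by Cherednik and solved in \cite{EtSt} for the symmetric group and in \cite{Gri} for $G(r,1,n)$; Venkateswaran \cite{Ven} computed signature characters of standard modules in type A. (These three papers concern the whole Cherednik algebra rather than its spherical subalgebra. The positive traces of \cite{EKRS} concern bimodules, which is a different problem.) We know of no previous criterion that applies to a general pair $(G,N)$.

The method of \cite{Gri} and of the appendix to \cite{EtSt} is to observe that a commutative algebra of normal operators is diagonalizable, and then to follow the norm of an eigenvector along a chain of intertwining operators. For one-dimensional weight spaces joined by invertible intertwiners, this produces the sign $\chi$ defined below. In general, however, the weight spaces of a unitary $A$-module can have dimension greater than one, its weights can lie on the root hyperplanes where the intertwiners have poles, and $A$ need not be generated by operators having closed formulas. We handle these difficulties with the Hodge-Riemann relations of de Cataldo and Migliorini \cite{dCMi}. For real reductive groups, the principle that signatures are governed by Kazhdan-Lusztig polynomials and by Hodge theory is due to Adams-van Leeuwen-Trapa-Vogan \cite{ALTV}, Schmid-Vilonen \cite{ScVi} and Davis-Vilonen \cite{DaVi}. The signs of local intersection forms play a similar role in the work of Elias and Williamson \cite{ElWi}.

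To state the results we need some notation; further details are in Section \ref{background}. Let $G$ be a connected complex reductive group whose derived subgroup is simply connected, for instance a product of general linear groups. Let $T$ be a maximal torus with Lie algebra $\ttt$ and cocharacter lattice $\Lambda \subseteq \ttt$. Write $W$ for the Weyl group, $\Phi \supseteq \Phi^+$ for the roots and positive roots, $2\rho$ for the sum of the positive roots, and $\ii=\sqrt{-1}$. The \emph{masses} are given by a diagonalizable $G$-endomorphism $m$ of $N$ with real eigenvalues. Choose a basis $\{v_j\}$ of $N$ such that $v_j$ has $T$-weight $\xi_j$ and $m$-eigenvalue $m_j$, and define affine functions on $\ttt$ by
$$\varphi_j=\xi_j+m_j.$$
We have $S=\CC[\ttt]^W$, and the anti-involutions of $A$ are indexed by the homomorphisms $\epsilon:\Lambda \rightarrow \{\pm 1\}$ that are trivial on the coroots. We fix one of them. A \emph{Gelfand-Tsetlin module} is a finitely generated $A$-module $L$ on which $S$ is locally finite. For $y \in \ttt$ we write $L_y$ for the generalized eigenspace of $S$ corresponding to the orbit $Wy$, and call $y$ a \emph{weight} of $L$ if $L_y \neq 0$. We call $L$ \emph{diagonalizable} if $S$ acts diagonalizably. If $L$ is irreducible then, up to the action of $W$, its weights lie in a single coset $x+\Lambda$. If moreover $L$ is in category $\OO$, then $x$ is \emph{real}, that is, $x \in \RR \otimes \Lambda$ (see \ref{cat O}).

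Given $x$, let $G_x$ be the centralizer of $\exp(2 \pi \ii x)$ in $G$. It is connected, with root system $\Phi_x=\{\alpha \in \Phi \ | \ \alpha(x) \in \ZZ\}$ and Weyl group $W_x$. It acts on the span $N_x$ of those $v_j$ with $\varphi_j(x) \in \half+\ZZ$. For $y \in x+\Lambda$, let $P_y \subseteq G_x$ be the parabolic subgroup whose roots satisfy $\alpha(y) \geq 0$, and let $U_y$ be the span of those $v_j \in N_x$ with $\varphi_j(y)>0$. We obtain a projective morphism
$$\pi_y: X_y=G_x \times^{P_y} U_y \longrightarrow N_x$$
from a smooth variety of dimension $d_y=\dim G_x/P_y+\dim U_y$. Only finitely many different morphisms occur as $y$ varies. By the decomposition theorem,
\begin{equation} \label{decomposition}
R\pi_{y*} \CC[d_y] \cong \bigoplus_{\FF} \bigoplus_{k \in \ZZ} L(\FF)_y^k \otimes \FF[-k],
\end{equation}
where $\FF$ runs over the simple perverse sheaves on $N_x$. By the theorem of Nakajima and Webster, the sheaves $\FF$ that occur for some $y$ index the irreducible Gelfand-Tsetlin modules $L=L(\FF)$ with weights in $x+\Lambda$, and $L_y=\bigoplus_k L^k_y$. We put
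$$D_{L,y}(q)=\sum_k \dim(L^k_y) \, q^k.$$
Finally, define
$$n(y)=\#\{\alpha \in \Phi^+ \setminus \Phi_x \ | \ \alpha(y)<0 \}+\#\{(j,k) \ | \ k \in \ZZ_{\geq 0}, \ \varphi_j(y)+\half+k<0 \}$$
and
\begin{equation} \label{chi def}
\chi(y)=\epsilon(y-x) \, (-1)^{2\rho(y-x)+n(y)} \; \ii^{\,\dim U_y-\dim G_x/P_y}.
\end{equation}

By the \emph{signature} of a Hermitian form we mean the number of positive squares minus the number of negative squares.

\begin{theorem} \label{signature thm}
Let $x$ be real and let $L$ be an irreducible Gelfand-Tsetlin module with weights in $x+\Lambda$. Then $L$ has a non-degenerate invariant Hermitian form, unique up to a real scalar. Distinct weight spaces are orthogonal, and there is a fourth root of unity $\zeta$ such that for all $y \in x+\Lambda$ the signature of the form on $L_y$ is
$$\zeta \, \chi(y) \, D_{L,y}(\ii).$$
\end{theorem}

We call $L$ \emph{unitary} if this form is definite.

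\begin{theorem} \label{unitary thm}
Let $L$ be as in Theorem \ref{signature thm}; for instance, $L$ may be any irreducible object of category $\OO$. Then $L$ is unitary if and only if
\begin{enumerate}
\item[(a)] $L$ is diagonalizable, and
\item[(b)] $\chi$ is constant on the set of weights of $L$ in $x+\Lambda$.
\end{enumerate}
Moreover, (a) holds if and only if every polynomial $D_{L,y}(q)$ is constant.
\end{theorem}

Thus on a diagonalizable module the form is automatically definite on each weight space, whatever its dimension. The theorem is a criterion and not a list: in this generality the polynomials $D_{L,y}$ have no closed form, and we take them as the basic data, just as Kazhdan-Lusztig polynomials are taken in \cite{ALTV}. Corollary \ref{finite} shows that the criterion can be checked in finitely many steps, and that unitarity is constant on the facets of a locally finite hyperplane arrangement in the space of weights and masses.

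In Section \ref{explicit} we remove the polynomials from the criterion in two cases: when no root is integral, and when $(G,N)$ comes from a quiver without loops or multiple edges. The second case includes the finite $W$-algebras of type A and the simply laced truncated shifted Yangians, for which the weights of the irreducible modules are described in \cite{KTWWY} and \cite{Web1}. We do not treat non-real masses or weights. There we expect that the polynomials $D_{L,y}$ must be replaced by versions twisted by an involution.

\section{Definitions and background} \label{background}

\subsection{} For $\lambda \in \Lambda$ let $\tau_\lambda$ be the operator $(\tau_\lambda f)(z)=f(z-\lambda)$ on the field $\CC(\ttt)$ of rational functions. The algebra $A$ is the equivariant Borel-Moore homology of the space of triples of \cite{BFN1}, with the loop rotation parameter specialized to $1$ and the flavor parameters specialized to the masses. Localization to the $T$-fixed points embeds $A$ in the algebra $(\CC(\ttt) \rtimes \Lambda)^W$ of $W$-invariant difference operators. The image contains $S$, maps $S$ to itself, and spans $(\CC(\ttt) \rtimes \Lambda)^W$ over the fraction field of $S$ (see Sections 5 and 6 of \cite{BFN1} and Section 4 of \cite{Web1}). We choose the sign of the coordinate on $\ttt$ and the origin of the masses so that the monopole operator attached to $\lambda$ has leading term
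\begin{equation} \label{monopole}
\sum_{\mu \in W\lambda} \tau_\mu p_\mu, \qquad \text{where} \qquad p_\mu=\frac{\prod_j \prod_{k=1}^{\xi_j(\mu)} (\varphi_j+k-\half)}{\prod_{\alpha \in \Phi} \prod_{k=1}^{\alpha(\mu)} (\alpha+k)},
\end{equation}
up to a sign that is the same for $\lambda$ and $-\lambda$. Empty products equal $1$. When $\lambda$ is minuscule there are no lower terms.

\subsection{} \label{star} A bar denotes complex conjugation of the coefficients of a function on $\ttt$, with respect to the real form $\RR \otimes \Lambda$. Let
\begin{equation} \label{omega}
\omega=\prod_{\alpha \in \Phi} \Gamma(1+\alpha) \prod_{\xi_j \neq 0} \frac{1}{\Gamma(\varphi_j+\half)}=\prod_{\alpha \in \Phi^+} \frac{\pi \alpha}{\sin \pi \alpha} \prod_{\xi_j \neq 0} \frac{1}{\Gamma(\varphi_j+\half)}.
\end{equation}
This meromorphic function is $W$-invariant, and $\omega(z+\lambda)/\omega(z)=p_{-\lambda}(z+\lambda)/p_\lambda(z)$. Therefore the formulas
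\begin{equation} \label{star def}
f^*=\overline{f} \quad \text{and} \quad \tau_\lambda^*=\epsilon(\lambda) \, \omega^{-1} \tau_{-\lambda} \, \omega
\end{equation}
define a conjugate linear anti-involution of $\CC(\ttt) \rtimes \Lambda$, commuting with $W$, for which $(\tau_\lambda p_\lambda)^*=\epsilon(\lambda) \tau_{-\lambda} p_{-\lambda}$.

It preserves $A$. Indeed, the space of triples modulo $G[[t]]$ parametrizes two $G$-bundles on the disc, identified on the punctured disc, together with a common section of the associated $N$-bundles. Interchanging the two bundles reverses convolution. It gives an anti-automorphism of $A$ that fixes $S$ and interchanges the monopole operators attached to $\lambda$ and $-\lambda$. On fixed points it replaces $\lambda$ by $-\lambda$, so by \eqref{monopole} it sends $\tau_\lambda p_\lambda$ to $\tau_{-\lambda} p_{-\lambda}$. Composing it with complex conjugation, and with the automorphism by which $\epsilon$ acts on the $\pi_1(G)$-grading of $A$, gives \eqref{star def}.

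Hermitian forms are conjugate linear in the first variable. A Hermitian form on an $A$-module is \emph{invariant} if $\la av,v' \ra=\la v,a^*v' \ra$ for all $a \in A$.

\subsection{} Fix $x \in \ttt$. Since the derived subgroup of $G$ is simply connected, $W_x$ is the stabilizer of $x+\Lambda$ in $W$. Hence two points of $x+\Lambda$ are conjugate under $W$ only if they are conjugate under $W_x$. Let $R$ be the ring of formal power series in $z \in \ttt$, let $K$ be its fraction field, and let $F=K^{W_x}$. For $y \in x+\Lambda$, let $R(y)$ and $K(y)$ be the invariants in $R$ and $K$ of the stabilizer of $y$ in $W$, which is the Weyl group of a Levi factor of $P_y$. Let $\mm_y \subseteq S$ be the maximal ideal of $Wy$. The map $f \mapsto f(y+z)$ identifies the completion of $S$ at $\mm_y$ with $R(y)$.

The spaces
$$\widehat{A}(y',y)=\varprojlim_k A/(\mm_{y'}^k A+A \mm_y^k)$$
are the morphisms from $y$ to $y'$ in a category $\widehat{A}$, whose objects are representatives for the $W_x$-orbits on $x+\Lambda$. The functor $L \mapsto (L_y)_y$ identifies the irreducible Gelfand-Tsetlin modules with weights in $x+\Lambda$ with the irreducible discrete $\widehat{A}$-modules (\cite{DFO}; Section 2 of \cite{Web1}). The component $L_y \rightarrow L_{y'}$ of the action of $a \in A$ is given by the image of $a$ in $\widehat{A}(y',y)$. If $x$ is real then $\mm_y^*=\mm_y$, so $*$ extends to an anti-involution of $\widehat{A}$.

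\subsection{} Put
$$Z_{y',y}=X_{y'} \times_{N_x} X_y \quad \text{and} \quad B(y',y)=H_*^{G_x}(Z_{y',y}),$$
where $H_*$ is Borel-Moore homology with complex coefficients. Convolution makes $B$ a category. It is graded by assigning degree $k$ to homological degree $d_y+d_{y'}-k$, and we write $\widehat{B}$ for its completion with respect to the grading. The diagonal embeds $H^*_{G_x}(X_y)$ in $B(y,y)$, and hence embeds $R(y)$ in $\widehat{B}(y,y)$, with linear functions in degree $2$. The following is Theorem 4.4 of \cite{Web1}, where it is attributed to Nakajima.

\begin{theorem} \label{NW}
There is an isomorphism of categories $\Theta: \widehat{A} \rightarrow \widehat{B}$ that is the identity on objects and on each of the rings $R(y)$.
\end{theorem}

The variety $Z_{y',y}$ is a union of vector bundles over the $G_x$-orbits in $G_x/P_{y'} \times G_x/P_y$, so it has an affine paving. Thus $B(y',y)$ is free of finite rank over $\CC[\ttt]^{W_x}$. Its quotient by the augmentation ideal is $B_0(y',y)=H_*(Z_{y',y})$, which is spanned by the classes of algebraic cycles. As the augmentation ideal is central, the irreducible discrete $\widehat{B}$-modules are the irreducible $B_0$-modules. By Theorems 8.6.7 and 8.6.12 of \cite{ChGi}, $B_0$ is the Ext category of the complexes \eqref{decomposition}, and its irreducible modules are the non-zero graded spaces $L(\FF)$. This is the parametrization used in the introduction.

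Interchanging the two factors of $Z_{y',y}$ and conjugating coefficients defines a conjugate linear anti-involution $b \mapsto b^\dagger$ of $B$, $\widehat{B}$ and $B_0$. It preserves degrees, and $f^\dagger=\overline{f}$ for $f \in R(y)$.

\subsection{} \label{cat O} Let $\nu$ be a character of $G$, regarded as a linear element of $S$. \emph{Category $\OO$} consists of the finitely generated $A$-modules on which $\nu$ is locally finite, with finite dimensional generalized eigenspaces, and with the real parts of its eigenvalues bounded below. These are Gelfand-Tsetlin modules.

The weights of an irreducible $L \in \OO$ are real. For suppose a weight $x$ is not real. Its imaginary part is then a non-zero common zero of the roots in $\Phi_x$ and the weights of $N_x$, so these linear forms also have a non-zero common zero $\lambda \in \Lambda$. We may assume $\nu(\lambda) \leq 0$. The morphisms $\pi_{x+k\lambda}$ for $k \geq 0$ are all equal, so all the points $x+k\lambda$ are weights of $L$. This contradicts the definition of $\OO$.

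From now on $x$ is real.

\section{The two involutions}

\subsection{Matrices} \label{matrices} We identify $K(y)$ with the set of families $(f_p)_{p \in W_xy}$ of elements of $K$ such that $f_{wp}=w(f_p)$ for all $w \in W_x$. The $F$-linear maps $K(y) \rightarrow K(y')$ are then the matrices $(b_{p'p})$ with entries in $K$, indexed by $p' \in W_xy'$ and $p \in W_xy$, such that $b_{wp',wp}=w(b_{p'p})$. Write $b^T$ for the conjugate transpose of such a matrix.

Let $e_y \in R(y)$ be the product of the non-zero $T$-weights on the tangent space to $X_y$ at its base point:
\begin{equation} \label{euler}
e_y=\prod_{\substack{\alpha \in \Phi_x \\ \alpha(y)<0}} \alpha(z) \prod_{\substack{v_j \in U_y \\ \xi_j \neq 0}} \xi_j(z).
\end{equation}
The components of the $T$-fixed locus of $Z_{y',y}$ are indexed by the pairs $(p',p)$. Each is a copy of the zero weight space of $U_y$, which does not depend on $y$. By the localization theorem, their classes are a basis of the $T$-equivariant homology after extending scalars to $K$. In the action by convolution on the equivariant cohomology of the varieties $X_y$, the class of the component $(p',p)$ has only one non-zero matrix entry, equal to $e_{p'}$. Consequently this action embeds $\widehat{B}(y',y)$ in $\mathrm{Hom}_F(K(y),K(y'))$, the image spans over $F$, and
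\begin{equation} \label{dagger}
b^\dagger=e_y \, b^T e_{y'}^{-1} \quad \text{for $b \in \widehat{B}(y',y)$.}
\end{equation}

Likewise, completing the action of $A$ on $S$ gives an action of $\widehat{A}$ on the rings $R(y)$, in which $a=\sum_\lambda \tau_\lambda a_\lambda \in A$ has matrix entries $a_{p'-p}(p+z)$. By Theorem \ref{NW}, $\widehat{A}$ is torsion free over $R^{W_x}$, and over $F$ it becomes a category of full matrix spaces. Such a category has a unique irreducible module, of which every module is a multiple. Comparing dimensions, the two actions on the spaces $K(y)$ are isomorphic, by an isomorphism that is $K(y)$-linear on $K(y)$. We may therefore regard $\widehat{A}$ as a category of matrices too, and there are $u_y \in K(y)^\times$ such that
\begin{equation} \label{theta}
\Theta(a)=u_{y'} \, a \, u_y^{-1} \quad \text{for $a \in \widehat{A}(y',y)$.}
\end{equation}

Define $\mu_y \in K(y)$ by $\mu_y=\epsilon(y-x) \, \omega(y+z)$. For $w \in W_x$ the difference $wy-y$ is a sum of coroots, so $\mu_{wy}=w(\mu_y)$. By \eqref{star def}, the $(p,p')$ entry of $a^*$ is $\overline{a_{p'-p}}(p+z) \, \mu_{p'}/\mu_p$. That is,
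\begin{equation} \label{adjoint}
a^*=\mu_y^{-1} a^T \mu_{y'} \quad \text{for $a \in \widehat{A}(y',y)$.}
\end{equation}

\subsection{The sign} Let $e \in R^{W_x}$ be the product of the non-zero weights of $N_x$, with multiplicities, and put
$$\sigma(y)=\epsilon(y-x) \, (-1)^{2\rho(y-x)+n(y)+\dim G_x/P_y}.$$
Comparing with \eqref{chi def} gives
\begin{equation} \label{chi sigma}
\chi(y)=\sigma(y) \, \ii^{\,d_y}.
\end{equation}

\begin{lemma} \label{sign}
The element $h_y=\mu_y e_y/e$ is a unit of $R(y)$ with real coefficients. The sign of its constant term is $\sigma(y)$, up to a factor independent of $y$.
\end{lemma}
\begin{proof}
We go through the factors of \eqref{omega}. Let $\alpha \in \Phi^+$. If $\alpha \notin \Phi_x$ then its factor is a unit. The sign of this unit is the product of the sign of $\alpha(y)$, the sign of $\sin \pi \alpha(x)$, and $(-1)^{\alpha(y-x)}$. If $\alpha(y)=0$ then the factor is a unit with constant term $1=(-1)^{\alpha(y)}$. If $\alpha(y)=k$ is a non-zero integer, then the factor is $(-1)^k k/\alpha(z)$ times a unit with constant term $1$. In this case \eqref{euler} contains the factor $-\mathrm{sgn}(k) \, \alpha(z)$, so the product is a unit with sign $-(-1)^{\alpha(y)}$. The number of positive roots of this last kind is $\dim G_x/P_y$.

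Now suppose $\xi_j \neq 0$. Put $t=\varphi_j(y)+\half$, and let $n_j$ be the number of integers $k \geq 0$ with $t+k<0$. If $t \notin \ZZ$ then $1/\Gamma(t+\xi_j(z))$ is a unit with sign $(-1)^{n_j}$. If $t$ is a positive integer, then it is a unit with sign $1=(-1)^{n_j}$, and the factors $\xi_j(z)$ of $e_y$ and of $e$ cancel. If $t$ is a non-positive integer, then $t=-n_j$ and $1/\Gamma(t+\xi_j(z))$ is $(-1)^{n_j} n_j! \, \xi_j(z)$ times a unit with constant term $1$. Here $\xi_j(z)$ occurs in $e$ and not in $e_y$, so it again cancels. The indices $j$ with $\xi_j=0$ contribute a constant to $n(y)$. Multiplying all these signs proves the lemma.
\end{proof}

\subsection{Comparison} The \emph{order} of a non-zero element of $R$ is the degree of its lowest homogeneous term. We extend this to a valuation on $K$.

\begin{lemma} \label{comparison}
There are units $g_y \in R(y)$ with real coefficients, whose constant terms have sign $\sigma(y)$, such that
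$$\Theta(a^*)=g_y^{-1} \, \Theta(a)^\dagger \, g_{y'} \quad \text{for all $a \in \widehat{A}(y',y)$.}$$
Moreover, corresponding matrix entries of $a$ and $\Theta(a)$ have the same order.
\end{lemma}
\begin{proof}
Put $r_y=u_y \overline{u_y}$ and $b=\Theta(a)$. By \eqref{theta} we have $a^T=\overline{u_y} \, b^T \, \overline{u_{y'}}^{\,-1}$. Using \eqref{adjoint} and \eqref{dagger}, and the fact that $e \in F$ is central, we get
\begin{equation} \label{first form}
\Theta(a^*)=\frac{r_y}{\mu_y} \, b^T \, \frac{\mu_{y'}}{r_{y'}}=\frac{r_y}{h_y} \, b^\dagger \, \frac{h_{y'}}{r_{y'}}.
\end{equation}
The maps $*$ and $\dagger$ are bijective, and the $h_y$ are units. So for all $y$ and $y'$, the map $b \mapsto r_{y'} b \, r_y^{-1}$ is a bijection from $\widehat{B}(y',y)$ to itself.

Fix $p'$ and $p$. The $(p',p)$ entries of the elements of $\widehat{B}(y',y)$ span a non-zero finitely generated $R$-submodule of $K$. We have just seen that this submodule is stable under multiplication by $r_{p'}/r_p$ and by its inverse. Since $R$ is integrally closed, $r_{p'}/r_p$ is a unit of $R$. It equals $c \overline{c}$, where $c=u_{p'}/u_p$. Hence $c$ has order $0$, which proves the last assertion. The constant term of $c \overline{c}$ is $c_0 \overline{c_0}$, where the rational function $c_0$ is the lowest homogeneous term of $c$. Evaluating at a general real point shows that this constant is positive.

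Fix one orbit $W_xy_0$ and let $r=\sum_{p \in W_xy_0} r_p \in F$. For every $y$ the ratio $r/r_y$ is a sum of real units with positive constant terms, so it is itself such a unit. As $r$ is central, \eqref{first form} and Lemma \ref{sign} show that $g_y=\pm h_y r/r_y$ has the required properties, for a suitable sign independent of $y$.
\end{proof}

\section{Intersection forms and diagonalizability}

\subsection{The Hodge-Riemann relations on a fiber} We will use the following part of the Hodge theory of algebraic maps. Let $f:X \rightarrow Y$ be a morphism of projective varieties, with $X$ smooth of pure dimension $d$. Let $\eta$ be an ample class on $X$ and let $s \in Y$. The space $H^*(X,X \setminus f^{-1}(s))$ carries the intersection pairing $(a,b) \mapsto \int_X ab$. Let $M=\bigoplus_l M^l$ be its quotient by the radical of this pairing.

\begin{theorem} \label{dCM}
Each $M^l$ is a pure Hodge structure of weight $l$. For $k \geq 0$ and $l=d-k$, the map $\eta^k: M^{d-k} \rightarrow M^{d+k}$ is bijective. If $a \in M^l$ is non-zero of Hodge type $(p,q)$ and $\eta^{k+1}a=0$ in $M$, then
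$$\ii^{\,p-q} (-1)^{l(l-1)/2} \int_X \eta^k a \overline{a}>0.$$
\end{theorem}

This is the combination of Theorems 2.1.8, 2.1.9 and 2.1.10 of \cite{dCMi}. The signs there depend only on $d$ and $k$. We have written them out by taking $Y$ to be a point, in which case the theorem reduces to the classical Hodge-Riemann relations.

\subsection{Irreducible modules} For each $y$ let $\eta_y \in H^2_{G_x}(X_y) \subseteq R(y)$ be the class of an equivariant line bundle pulled back from an ample line bundle on $G_x/P_y$. The point of the next lemma is that the integer $\delta$ does not depend on $y$.

\begin{lemma} \label{HR}
Let $L=L(\FF)$ be an irreducible $B_0$-module. There are an integer $\delta$ and non-degenerate Hermitian forms $(\cdot,\cdot)$ on the spaces $L_y$ such that
\begin{enumerate}
\item[(a)] $(bv,v')=(v,b^\dagger v')$ for $b \in B_0(y',y)$, $v \in L_y$ and $v' \in L_{y'}$,
\item[(b)] $L_y^k=0$ unless $d_y+k \equiv \delta \pmod 2$, and $(L_y^k,L_y^{k'})=0$ unless $k+k'=0$,
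\item[(c)] $\eta_y^k:L_y^{-k} \rightarrow L_y^k$ is bijective for $k \geq 0$, and
\item[(d)] if $k \geq 0$ and $v \in L_y^{-k}$ is non-zero with $\eta_y^{k+1}v=0$, then
$$(-1)^{(d_y-k-\delta)/2} \, (v,\eta_y^k v)>0.$$
\end{enumerate}
\end{lemma}
\begin{proof}
We realize $L$ in the homology of the fibers over a single point, as in Sections 8.5 and 8.6 of \cite{ChGi}. Extend $\pi_y$ to a morphism of projective varieties
$$G_x \times^{P_y} \PP(U_y \oplus \CC) \longrightarrow \PP(N_x \oplus \CC).$$
Since only finitely many such morphisms occur, there is a Whitney stratification of the target adapted to all of them and to the hyperplane at infinity. Let $c$ be the dimension of the support of $\FF$, and let $Y \subseteq \PP(N_x \oplus \CC)$ be a general linear subspace of codimension $c$. It is transverse to all strata, and it meets the support of $\FF$ in a non-empty finite set. Choose a point $s$ of this set. The inverse image $X_y'$ of $Y$ is projective, and is either empty or smooth of pure dimension $d_y-c$. Put
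$$V_y=H^*(X_y',X_y' \setminus \pi_y^{-1}(s))=H_*(\pi_y^{-1}(s)),$$
and let $M_y$ be the quotient of $V_y$ by the radical of the intersection pairing.

Convolution makes $(V_y)_y$ a $B_0$-module. Let $b \in B_0(y',y)$, $v \in V_y$ and $v' \in V_{y'}$. Then
\begin{equation} \label{projection}
\int_{X'_{y'}} \overline{bv} \; v'=\int_{X'_y} \overline{v} \; b^\dagger v',
\end{equation}
because $b$ has even homological degree, and by the projection formula both sides are the intersection number of $\overline{v} \times v'$ with the restriction of $\overline{b}$ to the slice. So $M=(M_y)_y$ is a $B_0$-module.

We identify this module. Write $\iota$ for the inclusion of $s$ in $Y \cap N_x$. The radical of the pairing is the kernel of $V_y \rightarrow H^*(\pi_y^{-1}(s))$. This is the map on cohomology induced by $\iota^! \rightarrow \iota^*$, applied to the restriction of $R\pi_{y*}\CC$ to $Y \cap N_x$. By transversality, each simple summand $\FF'$ of \eqref{decomposition} restricts, after a shift by $-c$, to an intersection complex or to zero. If this complex has support of positive dimension, then its costalk at $s$ is in positive degrees and its stalk is in negative degrees, so it contributes nothing to $M_y$. If it has finite support, then $\iota^! \rightarrow \iota^*$ is an isomorphism on it.

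The convolution action agrees with the action of the Ext category (Proposition 8.6.16 of \cite{ChGi}), and extensions of positive degree between skyscraper sheaves vanish. Therefore
$$M \cong \bigoplus_{\FF'} L(\FF') \otimes \mathcal{H}^{-c}(\FF')_s$$
as a $B_0$-module, the sum being over those $\FF'$ whose support has dimension $c$. Under this isomorphism $L(\FF')^k_y$ contributes to cohomological degree $d_y-c+k$. In particular $M$ is semisimple, it contains $L$, and every embedding of $L$ in $M$ sends $L_y^k$ into $M_y^{d_y-c+k}$.

Now apply Theorem \ref{dCM} to each $X'_y \rightarrow Y$. As ample class we take the sum of $\eta_y$ and the hyperplane class of $Y$. The latter acts as zero on $V_y$, so this ample class acts as $\eta_y$. For $r \in \ZZ$ let $M(r)$ be the sum of the Hodge components of $M$ with $p-q=r$. Since $B_0$ is spanned by algebraic cycles, $M(r)$ is a submodule. Hence we can choose an embedding of $L$ in $M(r)$ for a single value of $r$.

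Put $\delta=c+r$. Every cohomological degree $l$ occurring in $M(r)$ is congruent to $r$ modulo $2$, which gives the first half of (b). For these degrees
$$(-1)^{l(l-1)/2}=(-1)^{r(r-1)/2} (-1)^{(l-r)/2}.$$
Define
$$(v,v')=\ii^{-r} (-1)^{r(r-1)/2} \int_{X_y'} \overline{v} \, v' \quad \text{for $v,v' \in L_y$.}$$
This form is Hermitian, since interchanging two classes of degree congruent to $r$ introduces the sign $(-1)^r$. Part (a) follows from \eqref{projection}, and the second half of (b) is clear from the degrees. Since $L$ is a direct summand of $M$ and $\eta_y \in B_0(y,y)$, part (c) is inherited from $M$. Part (d) is the inequality of Theorem \ref{dCM} with $l=d_y-c-k$. Finally, by (a) and (c) the Lefschetz decomposition of $L_y$ is orthogonal, so (d) implies that the form is non-degenerate.
\end{proof}

\subsection{Diagonalizability}

\begin{corollary} \label{diag}
An irreducible module $L$ with weights in $x+\Lambda$ is diagonalizable if and only if $L_y=L_y^0$ for all $y$.
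\end{corollary}
\begin{proof}
The action of $S$ on $L_y$ is diagonalizable exactly if the maximal ideal of $R(y)$ acts as zero. In that case $\eta_y$ acts as zero, and $L_y=L_y^0$ by Lemma \ref{HR}(c). The converse holds because the maximal ideal raises degrees.
\end{proof}

\section{Proof of Theorems \ref{signature thm} and \ref{unitary thm}} \label{proofs}

\subsection{} \label{form} We regard $L$ as an $\widehat{A}$-module by means of $\Theta$. Let $(\cdot,\cdot)$ be as in Lemma \ref{HR} and let $g_y$ be as in Lemma \ref{comparison}. Declare distinct weight spaces to be orthogonal, and put
$$\la v,v' \ra=(v,g_y v') \quad \text{for $v,v' \in L_y$.}$$
This form is Hermitian and non-degenerate, since $g_y$ is a unit and $g_y^\dagger=g_y$. It is invariant: for $a \in \widehat{A}(y',y)$, $v \in L_y$ and $v' \in L_{y'}$,
$$\la av,v' \ra=(v,\Theta(a)^\dagger g_{y'} v')=(v,g_y \Theta(a^*) v')=\la v,a^*v' \ra.$$
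Because the weights are real, distinct weight spaces are orthogonal for every invariant Hermitian form. They are finite dimensional, so any such form differs from ours by an endomorphism of $L$. By Schur's lemma this endomorphism is a scalar, necessarily real.

The power series $\sigma(y)g_y$ is real with positive constant term, so it is the square of a real unit $t_y \in R(y)$. Thus
\begin{equation} \label{isometry}
\la v,v' \ra=\sigma(y) \, (t_yv,t_yv') \quad \text{for $v,v' \in L_y$.}
\end{equation}

\subsection{} It remains to compute the signature of $(\cdot,\cdot)$ on $L_y$. For $k>0$ the spaces $L_y^k$ and $L_y^{-k}$ are isotropic and dual to one another, so the signature is that of $L_y^0$.

If $d_y-\delta$ is odd, then $L_y^0=0$. In this case $D_{L,y}(q)$ is a sum of terms $q^k+q^{-k}$ with $k$ odd, so $D_{L,y}(\ii)=0$ as well.

If $d_y-\delta$ is even, write $b_j=\dim L_y^{-2j}=\dim L_y^{2j}$. The space $L_y^0$ is the orthogonal sum, over $j \geq 0$, of the images under $\eta_y^j$ of the primitive parts of the spaces $L_y^{-2j}$. The $j$th summand has dimension $b_j-b_{j+1}$. By Lemma \ref{HR}(d) the signature is
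$$(-1)^{(d_y-\delta)/2} \sum_{j \geq 0} (-1)^j (b_j-b_{j+1})=\ii^{\,d_y-\delta} \, (b_0-2b_1+2b_2-\cdots)=\ii^{\,d_y-\delta} D_{L,y}(\ii).$$
In both cases, \eqref{isometry} and \eqref{chi sigma} show that the signature of $\la \cdot,\cdot \ra$ on $L_y$ is $\ii^{-\delta} \chi(y) D_{L,y}(\ii)$. Since $h_{wy}=w(h_y)$, Lemma \ref{sign} shows that $\chi$ is $W_x$-invariant, so the formula holds for all $y \in x+\Lambda$ and not only for the chosen representatives. This proves Theorem \ref{signature thm}.

\subsection{} Suppose $L$ is unitary. Then $S$ is generated by elements acting as commuting self-adjoint operators on the finite dimensional Hilbert spaces $L_y$, so $L$ is diagonalizable. By Corollary \ref{diag}, diagonalizability is equivalent to the constancy of all the polynomials $D_{L,y}$. When these are constant, Theorem \ref{signature thm} says that the signature on $L_y$ is $\zeta \chi(y) \dim L_y$. So the form is definite on each non-zero weight space, with sign $\zeta \chi(y)$. It is definite on $L$ exactly if this sign is the same for all weights. This proves Theorem \ref{unitary thm}.

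\subsection{} Fix a decomposition of $N$ into $G$-submodules, and let $m$ vary over the endomorphisms acting by a real scalar on each of them. In the real vector space of pairs $(x,m)$, the conditions $\alpha(x) \in \ZZ$ and $\varphi_j(x) \in \half+\ZZ$ define a locally finite hyperplane arrangement.

\begin{corollary} \label{finite}
As $(x,m)$ varies in a facet of this arrangement, the irreducible modules with weights in $x+\Lambda$ are indexed by a fixed finite set of sheaves $\FF$, and the unitarity of $L(\FF)$ does not change. Given the finite dimensional graded algebra obtained from $B_0$ by keeping one object for each distinct morphism $\pi_y$, the unitary modules can be listed in finitely many steps.
\end{corollary}
\begin{proof}
For fixed $\lambda \in \Lambda$, the morphism $\pi_{x+\lambda}$ and the number $\chi(x+\lambda)$ depend only on the facet. This proves the first assertion.

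For the second, partition $x+\Lambda$ according to the signs of the numbers $\alpha(y)$, $\varphi_j(y)$ and $\varphi_j(y)+\half$, and the class of $y-x$ modulo $2\Lambda$. There are finitely many parts. Each is the set of points of a lattice coset satisfying finitely many rational linear inequalities in $y-x$, so we can decide whether it is empty. On each part $\pi_y$ is constant and $n(y)$ is an affine function of $y-x$ with integer coefficients. Hence $D_{L,y}$ and $\chi(y)$ are constant on it, and it suffices to test Theorem \ref{unitary thm} at one point of each non-empty part. The polynomials needed are the graded dimensions of the irreducible modules of the given algebra, normalized to be invariant under $q \mapsto q^{-1}$.
\end{proof}

Generators and relations for these convolution algebras are given in \cite{Web2}.

\section{Explicit results for generic weights and for quivers} \label{explicit}

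\subsection{No integral roots} The following corollary covers all irreducible Gelfand-Tsetlin modules with real weights when $G$ is a torus. A \emph{cell} is a maximal subset of $x+\Lambda$ on which $U_y$ is constant.

\begin{corollary}
Suppose $\Phi_x$ is empty. The irreducible modules with weights in $x+\Lambda$ are indexed by the cells. The module indexed by $C$ has a one-dimensional weight space at each point of $C$ and no others. It is unitary if and only if $\epsilon(y-x)(-1)^{2\rho(y-x)+n(y)}$ is constant on $C$.
\end{corollary}
\begin{proof}
Here $\pi_y$ is the inclusion of $U_y$ in $N_x$, so the complex \eqref{decomposition} is simple and has support $U_y$. Apply Theorem \ref{unitary thm}.
\end{proof}

\subsection{Quivers} Fix a quiver without loops or multiple edges, and dimension vectors $\mathbf{v}$ and $\mathbf{w}$. Let
$$G=\prod_i \mathrm{GL}_{\mathbf{v}_i} \quad \text{and} \quad N=\bigoplus_{i \rightarrow i'} \mathrm{Hom}(\CC^{\mathbf{v}_i},\CC^{\mathbf{v}_{i'}}) \oplus \bigoplus_i \mathrm{Hom}(\CC^{\mathbf{w}_i},\CC^{\mathbf{v}_i}).$$
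Write $y_{ir}$ for the coordinates of $y \in \ttt$, and $\lambda_{ir}$ for the corresponding basis of $\Lambda$. The functions $\varphi_j$ that involve $y_{ir}$ have the form $\pm(y_{ir}-a)$, where $a$ does not involve the coordinates at the vertex $i$. Let $Q_i(u)$ be the product of the corresponding factors $\pm(u-a)$; it does not depend on $r$. Define
$$\psi_i(u;y)=\frac{Q_i(u)}{\prod_r (u-y_{ir}-\half)(u-y_{ir}+\half)}.$$

\begin{corollary} \label{quiver}
An irreducible Gelfand-Tsetlin module $L$ with real weights is unitary if and only if
\begin{enumerate}
\item[(a)] for every weight $y$ of $L$ and every vertex $i$, all poles of $\psi_i(u;y)$ are simple, and
\item[(b)] $\chi$ is constant on the weights of $L$ in $x+\Lambda$.
\end{enumerate}
\end{corollary}
\begin{proof}
We must show that (a) is equivalent to diagonalizability. For $f \in \CC[u]$ consider the dressed minuscule monopole operators
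$$E_i^\pm(f)=\sum_r \tau_{\pm \lambda_{ir}} \, p_{\pm \lambda_{ir}} \, f(y_{ir} \pm \half).$$
Together with $S$ they generate $A$, by \cite{Wee}. Formula \eqref{monopole} gives the usual Yangian relation
\begin{equation} \label{commutator}
[E_i^-(1),E_i^+(f)]=(-1)^{\mathbf{v}_i-1} \sum_{t \in \CC} \mathrm{Res}_{u=t} \, f(u) \psi_i(u;y).
\end{equation}
Indeed, the terms shifting two different coordinates cancel, and the remaining terms are the residues at the points $y_{ir} \pm \half$. The right side is an element of $S$. As it is minus the residue at infinity, it can be evaluated by first specializing $y$.

Suppose $L$ is diagonalizable, and put $\Delta=\half \sum_r y_{ir}^2 \in S$. We have $[\Delta,E_i^+(f)]=E_i^+(uf)$, and $\Delta$ is a scalar on each weight space. So the component of $E_i^+(f)$ from $L_y$ to $L_{y'}$ is $f(\Delta(y')-\Delta(y))$ times that of $E_i^+(1)$. Hence, if $y$ is a weight and $f$ vanishes at all the points $y_{ir} \pm \half$, then the component $L_y \rightarrow L_y$ of the left side of \eqref{commutator} is zero. If $\psi_i(u;y)$ had a multiple pole, we could choose such an $f$ so that $f \psi_i$ has exactly one pole, and that pole simple. The right side of \eqref{commutator} would then be non-zero at $y$. This proves (a).

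Conversely, assume (a). Let $y$ and $y'=y+\lambda_{ir}$ be weights of $L$. Let $l$ and $l'$ be the numbers of coordinates $y_{is}$ equal to $y_{ir}$ and to $y_{ir}+1$ respectively. Let $k_\pm$ be the number of $j$ with $\xi_j(\lambda_{ir})=\pm 1$ and $\varphi_j(y)=\mp \half$. Applying (a) at $u=y_{ir}+\half$ gives
$$l+l'-k_+-k_- \leq 1.$$
From the definitions, $d_{y'}-d_y=(k_+-k_-)+(l-1-l')$. By \eqref{monopole}, all matrix entries of the image of $E_i^+(f)$ in $\widehat{A}(y',y)$ have order at least $k_+-l'$. By Lemma \ref{comparison} the same holds after applying $\Theta$.

The matrix entries of an element of $B(y',y)$ of degree $k$ are homogeneous of order $(k+d_{y'}-d_y)/2$. So the component of $E_i^+(f)$ from $L_y$ to $L_{y'}$ is a sum of operators of degree at least
$$2(k_+-l')+d_y-d_{y'}=k_++k_-+1-l-l' \geq 0.$$
Since $E_i^-(f)=\pm E_i^+(\overline{f})^*$, Lemma \ref{comparison} gives the same conclusion for $E_i^-(f)$. It also holds for the elements of $S$. Therefore $\bigoplus_y \bigoplus_{k' \geq k} L_y^{k'}$ is a submodule of $L$ for every $k$. Being irreducible, $L$ is concentrated in one degree, which is $0$ by Lemma \ref{HR}(c). By Corollary \ref{diag} it is diagonalizable.
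\end{proof}

\subsection{Examples} We end with three examples, all with $x=0$ and $\epsilon=1$. They exhibit a weight on a root hyperplane, an indefinite form, and weight multiplicities in a unitary module.

First let $G=\mathrm{GL}_2$ and $N=(\CC^2)^{\oplus 4}$, with masses $\tfrac32,\half,-\half,-\tfrac32$ on the four summands. Let $\FF$ be the constant perverse sheaf on the sum of the first two summands. For $y_1>y_2$ the map $\pi_y$ is a trivial $\PP^1$-bundle over a subspace, the blow-up of a subspace along a subspace of codimension two, or a small resolution of a singular determinantal variety. It follows that $L(\FF)$ is three-dimensional, with the following weights.
$$\begin{array}{c|cccc}
y & 2\rho(y) & n(y) & \dim U_y-\dim G/P_y & \chi(y) \\ \hline
(1,0) & 1 & 1 & 4 & 1 \\
(0,0) & 0 & 2 & 4 & 1 \\
(0,-1) & 1 & 4 & 2 & 1
\end{array}$$
So $L(\FF)$ is unitary. The signs $(-1)^{2\rho(y)+n(y)}$ alone are $1,1,-1$, which no choice of $\epsilon$ makes constant. The power of $\ii$ in \eqref{chi def} is therefore needed.

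Next change the masses to $\tfrac32,\tfrac32,-\tfrac32,-\tfrac32$, keeping the same $\FF$. The weights of $L=L(\FF)$ are now the $y$ with $y_1,y_2 \in \{-1,0,1\}$. If $y_1=y_2$ then $D_{L,y}=1$ and $\chi(y)=1$, and otherwise $D_{L,y}=q+q^{-1}$. Thus $L$ has dimension $9$, and by Theorem \ref{signature thm} its signature is $\pm 3$.

Finally, let $G$ be arbitrary and let $N$ be the adjoint representation with mass $-\half$. Then $X_y=T^*(G/P_y)$ and $\pi_y$ is the moment map. This map is semismall, so every $D_{L,y}$ is constant. Moreover $\dim U_y=\dim G/P_y$, and $n(y)=\sum_{\alpha \in \Phi^+} |\alpha(y)|$ has the same parity as $2\rho(y)$. Hence $\chi=1$, and every irreducible module with weights in $\Lambda$ is unitary. By the Springer correspondence these modules are indexed by the irreducible representations of $W$, and the multiplicity of a regular weight is the dimension of the corresponding representation.

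\end{document}
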